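# Exact Model Checking of Recursive Quantum Programs against Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive probabilistic programs can be model checked exactly, and so can finite-state quantum programs. For recursive *quantum* programs, the known algorithms stop at reachability. We solve the model-checking problem for all of monadic second-order logic (MSO). Programs may have local quantum variables and may fork calls on entangled arguments, so their quantum memory is unbounded. The probability that the computation tree satisfies a given sentence is described, for all input states at once, by a computable matrix of algebraic numbers. The proof solves a system of least and greatest fixed-point equations on distributions with values in a cone of operators. For sequential programs, including recursive quantum Markov chains, and deterministic parity automata, the threshold problem is in PSPACE.

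## 1 Introduction

**Recursive Probabilistic Programs.** Recursion makes the state space of a program infinite, yet much remains decidable. For probabilistic pushdown automata and recursive Markov chains, the probability of an ω-regular property can be compared exactly with a rational number [4, 5]. Parallel calls generate trees rather than words. After results for restricted tree automata [3, 12], Niwiński, Parys and Skrzypczak proved the *probabilistic Rabin theorem*: the probability that a randomly labelled tree satisfies an MSO sentence is algebraic and computable [13].

**Quantum Programs.** In a quantum program with classical control, transition probabilities are replaced by completely positive maps [16]. Finite quantum Markov chains can be checked against ω-regular properties [7]. Feng, Yu and Ying introduced *recursive quantum Markov chains* [8]. They reduced reachability to the least solution of polynomial equations over super-operators, solved the linear case, and gave an approximation method for the general case. To our knowledge, model checking beyond reachability has remained open, even for ω-regular properties and a single global register.

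**Recursion and Entanglement.** The classical results do not apply directly. A branching process has finitely many states, and sibling subtrees are independent given those states. Two quantum calls may instead share an entangled argument, and a pending call may hold qubits entangled with its callee. Even a one-qubit loop can have a law that no finite hidden Markov model produces (Example 3.3).

**Contributions.** We prove the following.

> Given a recursive quantum program with algebraic coefficients and an MSO sentence $\varphi$ on its computation trees, one can compute an algebraic matrix $O_\varphi$ such that
> $$\Pr\nolimits_\rho(\varphi)=\operatorname{tr}(\rho\,O_\varphi)\qquad\text{for every input state }\rho .$$

Our contributions are: 1) a semantics of such programs as cone-valued measures satisfying a multilinear identity; 2) a Rabin theorem for every such measure over a semialgebraic cone, uniformly in its coefficients; and 3) a PSPACE bound for sequential programs and deterministic parity automata.

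The plan for 2) is that of [13]: track the joint law of several fixed-point variables, use extremal fixed points above or below a given law, and finish with Tarski's theorem. For classical sources we only recover their result. The new points are the operator-valued setting, where comparable laws need not admit a coupling (Rem. 4.2), and the treatment of calls that return quantum data or diverge.

Transferring solutions of equational systems from sets of trees to probabilities also appears in [12, 18]. The transfer lemma of [18] assumes continuity, which our inner solutions may lack, so we iterate transfinitely. The multilinear description is modelled on finitely correlated states [6]. The proof of 3) adapts the classical method of procedure summaries [4, 5].

**Organization of the Paper.** In §2 we recall automata, equational systems and quantum operations. In §3 we define programs and their semantics. We solve equational systems on cone-valued laws in §4, and derive the model-checking results in §5. The longer proofs are in the appendix.

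**Future Work.** We do not determine the exact complexity for programs with parallel calls. Control is classical throughout, and there is no nondeterministic scheduler. We also leave open whether Thm. 4.5 yields computable probabilities when the cone is not semialgebraic.

## 2 Preliminaries

### 2.1 Tree Automata and Equational Systems

Let $\Sigma$ be a finite ranked alphabet, and $\mathrm{Tree}$ the standard Borel space of finite and infinite $\Sigma$-trees. For $a$ of arity $r$, the set $a(A_1,\dots,A_r)$ consists of the trees $a(t_1,\dots,t_r)$ with $t_j\in A_j$.

A *parity automaton* $\mathcal A$ has states $Q$, initial states $Q_0$, transitions $(q,a,q_1,\dots,q_r)$ and priorities $\mathrm{pr}\colon Q\to[1,d]$. A run is accepting if, on each infinite branch, the largest priority seen infinitely often is even. Every MSO sentence can be translated effectively into such an automaton [14].

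Put $L=\mathcal P(Q)$. Define the monotone map $\delta_a\colon(L^d)^r\to L$ by
$$q\in\delta_a(l^1,\dots,l^r)\iff \text{some transition }(q,a,q_1,\dots,q_r)\text{ has }q_j\in l^j_{\mathrm{pr}(q_j)}\text{ for all }j .$$
A *labelling* is a map from $\mathrm{Tree}$ to a finite lattice. Labellings are ordered pointwise. For a labelling $x=(x_1,\dots,x_d)$ in $L^d$, let
$$f(x)\bigl(a(t_1,\dots,t_r)\bigr)=\delta_a\bigl(x(t_1),\dots,x(t_r)\bigr).$$

**Definition 2.1 (interim solutions).** Let $s_0=f$. For $1\le k\le d$, let $s_k(x_{k+1},\dots,x_d)$ be the least (for odd $k$) or greatest (for even $k$) solution $y$ of
$$y=s_{k-1}(y,x_{k+1},\dots,x_d).$$

All $s_k$ are monotone. We use the standard fixed-point characterization of acceptance [1]: *$s_d(t)$ is the set of states from which $\mathcal A$ accepts $t$.*

**Lemma 2.2.**

1. For $k\geq 1$, the labelling $y=s_k(x)$ satisfies $y=f(y,\dots,y,x)$, with $k$ copies of $y$.
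2. Let $G\subseteq\mathrm{Tree}$ be closed under subtrees. The restriction of $s_k(x)$ to $G$ is the solution of the same system over labellings of $G$.

*Proof.* Both parts follow by induction on $k$. For 1, use $y=s_{k-1}(y,x)$. For 2, restriction commutes with $f$ and preserves all joins and meets. Hence it preserves the transfinite approximants of each fixed point. ∎

### 2.2 Quantum Operations and Real Algebra

Hilbert spaces are finite-dimensional. We abbreviate "completely positive" to CP and write $S^*$ for the adjoint of a map $S$. A CP map is represented by its Choi matrix, which is positive semidefinite. We order CP maps by their Choi matrices.

*Definable* means first-order definable in the ordered field of reals. This theory has effective quantifier elimination [17], so a point definable from algebraic parameters has computable algebraic coordinates. Sentences with a fixed number of quantifier alternations can be decided in PSPACE [15].

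## 3 Recursive Quantum Programs and Their Cone-Valued Semantics

### 3.1 Programs and Computations

**Definition 3.1 (program).** A *program* is a finite set of procedures. Each procedure $X$ has Hilbert spaces $\mathrm{in}(X)$ and $\mathrm{out}(X)$, and one rule of one of the following forms.

- $X\to\mathsf{return}$, where $\mathrm{in}(X)=\mathrm{out}(X)$.
- $X\to\sum_i\mathcal E_i;Y_i$, a finite sum. Here $\mathcal E_i$ is a CP map from $\mathrm{in}(X)$ to $\mathrm{in}(Y_i)$, with $\sum_i\mathcal E_i^*(I)=I$ and $\mathrm{out}(Y_i)=\mathrm{out}(X)$.
- $X\to Y;Z$, where $\mathrm{in}(Y)=\mathrm{in}(X)$, $\mathrm{out}(Y)=\mathrm{in}(Z)$ and $\mathrm{out}(Z)=\mathrm{out}(X)$.
- $X\to Y\parallel Z$, where $\mathrm{in}(X)=\mathrm{in}(Y)\otimes\mathrm{in}(Z)$, and likewise for $\mathrm{out}$.

The second rule performs a measurement and continues with $Y_i$ on outcome $i$. It also covers gates, noise, allocation and discarding. If $R\to\mathsf{return}$, then $R\parallel Y$ keeps a local register on the stack while $Y$ runs. A program is *sequential* if all its parallel rules have this form.

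**Example 3.2.** A recursive quantum Markov chain [8] with state space $H$ is a sequential program. Take one procedure per vertex, with input space $H$ and output space $H\otimes\mathbb C^m$, where $m$ bounds the number of exits. An exit writes its index into $\mathbb C^m$ and returns. A call is a rule $X\to Y;Z$, where $Z$ measures that index and continues at the corresponding return port.

**Example 3.3.** Let $X$ act on a qubit. With probability $1/2$ it rotates the qubit by $\theta=\arccos(3/5)$ and repeats. Otherwise it measures in the standard basis and returns. On input $|0\rangle$, the probability of $n$ rotations followed by outcome $0$ is $2^{-n-1}\cos^2(n\theta)$.

The generating function has poles at $2$ and $2e^{\pm2i\theta}$, and $e^{2i\theta}$ is not a root of unity. For a finite hidden Markov model, the poles of least modulus differ by roots of unity [2, Ch. 8]. So no such model has this law. This is a version of the probability clock [10].

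We record executions as trees. The four rules contribute, respectively: a nullary symbol $X$; unary symbols $(X,i)$; a binary symbol $X$ and a unary symbol $X{\uparrow}$; and a binary symbol $X$.

A *computation* of $X$ is a tree that follows the rules from $X$. At a rule $X\to Y;Z$ it has the form $X(t_1,t_2)$ with $t_1$ finite, or $X{\uparrow}(t_1)$ with $t_1$ infinite. In the latter case $Z$ is never started. A finite computation $t$ denotes a CP map $S(t)$, given for the four rules by
$$\mathrm{id},\qquad S(t_1)\circ\mathcal E_i,\qquad S(t_2)\circ S(t_1),\qquad S(t_1)\otimes S(t_2).$$

A *prefix* $p$ is a finite partial execution, with $\square$ marking unexplored calls. The following clauses list the possible prefixes and define their effects $B(p)$. Here $t$ is a finite computation.
$$B(\square)=B(\mathsf{return})=I,\qquad B\bigl((X,i)(p)\bigr)=\mathcal E_i^*(B(p)),\qquad B(p\parallel p')=B(p)\otimes B(p'),$$
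$$B(p;\square)=B(p),\qquad B(t;p')=S(t)^*(B(p')).$$
Let $\mathrm{Cyl}(p)$ be the set of computations extending $p$. A prefix $p;\square$ may extend to either $X(t_1,t_2)$ or $X{\uparrow}(t_1)$.

**Definition 3.4 (law of a program).** For a density matrix $\rho$ on $\mathrm{in}(X)$, let $\Pr_\rho$ be the probability measure on computations of $X$ given by the Born rule:
$$\Pr\nolimits_\rho(\mathrm{Cyl}(p))=\operatorname{tr}(\rho\,B(p)).$$

The cylinders form a countable family that separates computations, so they generate the Borel sets [11]. Together with $\emptyset$, they are closed under intersection. Hence there is at most one such measure. Its existence is part of Lem. 3.8.

### 3.2 Sources

**Definition 3.5 (source).** Let $V$ be a finite-dimensional real vector space, and $C\subseteq V$ a closed convex cone with $C\cap-C=\{0\}$. A *source* on $(V,C)$ consists of

- a multilinear map $P_a\colon V^r\to V$ with $P_a(C^r)\subseteq C$, for each $a\in\Sigma$ of arity $r$; and
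- a vector $e\in C$ with $e=\sum_aP_a(e,\dots,e)$.

**Lemma 3.6.** A source has a unique countably additive $C$-valued Borel measure $M$ such that $M(\mathrm{Tree})=e$ and
$$M\bigl(a(A_1,\dots,A_r)\bigr)=P_a\bigl(M(A_1),\dots,M(A_r)\bigr).\tag{1}$$
If $M(N)=0$, then the trees having a subtree in $N$ also form a null set.

From now on, *measurable* refers to the completion of $M$. Identity (1) extends to measurable sets.

### 3.3 Coincidence with the Born Rule

**Definition 3.7 (source of a program).** The space $V$ has one component per procedure $X$. It consists of pairs $(S,D)$, where $S$ is a Hermiticity-preserving map from $\mathrm{in}(X)$ to $\mathrm{out}(X)$ and $D$ is a Hermitian operator on $\mathrm{in}(X)$. The cone $C$ requires each $S$ to be CP and each $D$ to be positive semidefinite.

For a symbol $a$ belonging to $X$, the value of $P_a$ lies in component $X$. From its $j$-th argument it reads only the component of the $j$-th callee. Writing these as $(S,D)$ and $(S',D')$, the values are as follows.

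| Symbol | Value |
|---|---|
| return | $(\mathrm{id},\,0)$ |
| $(X,i)$ | $(S\circ\mathcal E_i,\ \mathcal E_i^*(D))$ |
| sequential $X$ | $(S'\circ S,\ S^*(D'))$ |
| $X{\uparrow}$ | $(0,\,D)$ |
| parallel $X$ | $(S\otimes S',\ D\otimes S'^*(I)+S^*(I)\otimes D'+D\otimes D')$ |

Finally, $e_X=(S_X,\ I-S_X^*(I))$, where $S_X$ is the sum of $S(t)$ over all finite computations $t$ of $X$.

The first entry of a pair describes terminating runs, and the second diverging runs. Put $o(S,D)=S^*(I)+D$.

**Lemma 3.8.** Def. 3.7 gives a source, and $e$ is definable from the maps $\mathcal E_i$. Its measure satisfies
$$\Pr\nolimits_\rho(A)=\operatorname{tr}\bigl(\rho\;o(M(A)_X)\bigr)$$
for every measurable set $A$ of computations of $X$.

## 4 Solving Equational Systems on Cone-Valued Laws

Fix a source and an automaton $\mathcal A$.

### 4.1 Laws and Their Order

For a finite poset $K$, let $\mathcal D(K)$ be the set of maps $z\colon K\to C$ with $\sum_lz(l)=e$. Define
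$$z\preceq z'\iff\sum_lg(l)\bigl(z'(l)-z(l)\bigr)\in C\quad\text{for every monotone }g\colon K\to\mathbb R .$$
The totals agree, so it suffices to test indicator functions of upward closed sets. Thus $\preceq$ is definable whenever $C$ is.

We write $h_*$ for push-forward along a map $h$. A measurable labelling $x$ has the law $\mathrm{law}(x)(l)=M(x^{-1}(l))$.

**Lemma 4.1.**

1. $\mathcal D(K)$ is compact and $\preceq$ is a closed partial order. Increasing sequences converge to their suprema, and decreasing sequences to their infima. Every strictly monotone transfinite sequence is countable.
2. If $h$ is monotone, so is $h_*$. If $h\le h'$ pointwise, then $h_*z\preceq h'_*z$.
3. If $x\le x'$ are measurable, then $\mathrm{law}(x)\preceq\mathrm{law}(x')$. Equality holds only if $x=x'$ almost everywhere.

**Remark 4.2.** Classically, $z\preceq z'$ means that the laws have an ordered coupling. This fails for operators. Let two incomparable elements both lie below two others. Let $z$ measure a qubit in the standard basis, with the lower pair as outcomes. Let $z'$ measure it in the Hadamard basis, with the upper pair as outcomes. Then $z\preceq z'$, but a coupling would be a joint measurement of the two bases. Our proofs therefore use test functions instead of couplings.

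### 4.2 Stable Labellings

The law of a parameter $x$ does not in general determine the law of $s_k(x)$. We shall see that it does when $x$ itself satisfies a local recursion.

For $1\le k\le d+1$, let $L_k$ be the lattice of tuples $(l_k,\dots,l_d)$ over $L$. In particular $L_{d+1}$ is a singleton. For a labelling $x$ in $L_k$, define $\Delta_kx$ by
$$(\Delta_kx)_j=f(\underbrace{x_j,\dots,x_j}_{j},x_{j+1},\dots,x_d)\qquad(k\le j\le d).$$
There are monotone maps $\delta^k_a\colon L_k^r\to L_k$ with $(\Delta_kx)(a(t_1,\dots,t_r))=\delta^k_a(x(t_1),\dots,x(t_r))$.

Call $x$ *stable* if $\Delta_kx=x$. By Lem. 2.2, if $x$ is stable in $L_{k+1}$, then $(s_k(x),x)$ is stable in $L_k$.

The corresponding operation on $\mathcal D(L_k)$ is the polynomial map
$$(\widehat\Delta_kz)(l)=\sum_a\ \sum_{\delta^k_a(l_1,\dots,l_r)=l}P_a\bigl(z(l_1),\dots,z(l_r)\bigr).$$
Let $\mathrm{Fix}_k$ be its closed set of fixed points. We use three monotone maps between the lattices.

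- $\pi\colon L_k\to L_{k+1}$ drops the first coordinate.
- $\iota_k\colon L_{k+1}\to L_k$ prepends $\emptyset$ for odd $k$, and $Q$ for even $k$.
- For $k\ge2$, the map $m_k\colon L_{k-1}\to L_k$ replaces the first two coordinates by their union for odd $k$, and by their intersection for even $k$.

**Lemma 4.3.**

1. $\widehat\Delta_k$ is monotone, and $\mathrm{law}(\Delta_kx)=\widehat\Delta_k\,\mathrm{law}(x)$ for measurable $x$.
2. $\pi_*\widehat\Delta_k=\widehat\Delta_{k+1}\pi_*$.
3. Let $k$ be odd. Suppose that $z=(\iota_k)_*p$ with $p\in\mathrm{Fix}_{k+1}$, or that $z=(m_k)_*w$ with $w\in\mathrm{Fix}_{k-1}$. Then $z\preceq\widehat\Delta_kz$. For even $k$ the inequality is reversed.

The next lemma is the main step. Its first part describes a map by extremality alone, and its second part identifies that map with the solution on trees.

**Lemma 4.4.** For $1\le k\le d$ there is a monotone map $\Phi_k\colon\mathrm{Fix}_{k+1}\to\mathrm{Fix}_k$ with $\pi_*\Phi_k(p)=p$ and the following properties.

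1. For odd $k$, the law $\Phi_k(p)$ is the least $z\in\mathrm{Fix}_k$ such that
$$(\iota_k)_*p\preceq z\qquad\text{and, if }k\ge2,\qquad(m_k)_*\Phi_{k-1}(z)=z .$$
For even $k$, it is the greatest $z\in\mathrm{Fix}_k$ satisfying the same equation and $z\preceq(\iota_k)_*p$.
2. If $x$ is a measurable stable labelling in $L_{k+1}$, then $s_k(x)$ is measurable and
$$\mathrm{law}(s_k(x),x)=\Phi_k(\mathrm{law}(x)).$$

**Theorem 4.5 (Rabin theorem for sources).** The language $\mathrm{Lang}(\mathcal A)$ is measurable for every source. From $\mathcal A$ and a definition of $C$, one can compute a first-order formula that defines $M(\mathrm{Lang}(\mathcal A))$ from the coefficients of $(P_a)_a$ and $e$, for all sources on $(V,C)$.

*Proof.* The unique labelling in $L_{d+1}$ is measurable and stable. Let $p_0$ be its law, which has the single value $e$. By Lem. 4.4(2),
$$M(\mathrm{Lang}(\mathcal A))=\sum_{l\cap Q_0\neq\emptyset}\Phi_d(p_0)(l).$$
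The sets $\mathrm{Fix}_k$, the order and the push-forwards are definable. By induction on $k$, Lem. 4.4(1) is then a first-order definition of the graph of $\Phi_k$. ∎

Measurability is also known from [9], but the proof does not use that result.

## 5 Model Checking

### 5.1 General Programs and MSO

**Theorem 5.1.** Given a program with algebraic coefficients, a procedure $X$ and an MSO sentence $\varphi$, one can compute an algebraic matrix $O_\varphi$ such that $\Pr_\rho(\varphi)=\operatorname{tr}(\rho O_\varphi)$ for all $\rho$. In particular, this probability can be compared exactly with a rational number, for a given algebraic input state or for all input states.

*Proof.* Translate $\varphi$ into $\mathcal A$. The cone of Def. 3.7 is definable, and its source is definable from the program by Lem. 3.8. Hence
$$O_\varphi=o\bigl(M(\mathrm{Lang}(\mathcal A))_X\bigr)$$
is definable by Thm. 4.5. Apply quantifier elimination. ∎

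The definition is uniform in the coefficients, which gives the following.

**Corollary 5.2.** Suppose that the maps $\mathcal E_i$ depend definably on real parameters. Then $O_\varphi$ is a computable semialgebraic function of those parameters. For example, fix an algebraic input state and a single noise parameter. The values of that parameter for which $\varphi$ holds almost surely form a finite union of points and intervals with computable algebraic endpoints.

### 5.2 Sequential Programs and ω-Regular Properties

The *trace* of a sequential computation lists its symbols in pre-order, with $X{\uparrow}$ read as $X$. This is the order of execution. Pre-order is MSO-definable, so Thm. 5.1 covers every ω-regular property of traces. For deterministic automata we have a better bound.

**Theorem 5.3.** The following problem is in PSPACE. The input consists of a sequential program, an initial procedure, a state $\rho$, a deterministic parity word automaton and a rational number $\vartheta$. Matrices are given explicitly with entries in $\mathbb Q(i)$, and dimensions are written in unary. The task is to compare with $\vartheta$ the probability that the trace is infinite and accepted.

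By Example 3.2, this applies to recursive quantum Markov chains.

## A Omitted Proofs

Since $C$ is closed and contains no line, its dual cone $C^*$ spans the dual of $V$. Moreover, some $\lambda\in C^*$ satisfies $\lambda(v)\ge\|v\|$ for all $v\in C$. We fix such a $\lambda$.

### A.1 Proof of Lem. 3.6

Assign to a depth-$n$ truncation the vector obtained by evaluating it with the maps $P_a$, placing $e$ at every cut. These vectors lie in $C$. They are consistent as $n$ grows, because $e=\sum_aP_a(e,\dots,e)$.

For each $\psi\in C^*$, Kolmogorov's theorem gives a finite positive measure extending their images under $\psi$. Choosing a basis of the dual space from $C^*$ gives a $V$-valued measure $M$. For any $\psi\in C^*$, the signed measure $\psi\circ M$ agrees on truncation cylinders with a positive measure, and so is positive. Hence $M$ takes values in $C$.

Both sides of (1) are countably additive in each $A_j$, and they agree on cylinders of a common depth. Extending one argument at a time proves (1). Conversely, (1) and the total $e$ determine the values on cylinders, which proves uniqueness.

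If one $A_j$ is null, then (1) vanishes. By induction, having a subtree in $N$ at a fixed position is a null event. There are countably many positions. ∎

### A.2 Proof of Lem. 3.8

The maps in Def. 3.7 are multilinear and preserve $C$.

Their first entries form a monotone polynomial system on CP maps. Its $n$-th iterate from zero sums $S(t)$ over the finite computations with at most $n$ levels. By induction, every iterate is trace non-increasing. The iterates therefore converge to $(S_X)_X$, which is the least CP solution. So $e$ lies in $C$ and is definable.

The equation $e=\sum_aP_a(e,\dots,e)$ holds in the first entries. To check the second entries, apply $o$ and use $o(e_X)=I$. For the four rules, the right-hand side becomes
$$I,\qquad\sum_i\mathcal E_i^*(I),\qquad S_Y^*(I)+\bigl(I-S_Y^*(I)\bigr),\qquad I\otimes I .$$
Each equals $I$, so we have a source.

By induction using (1), the second entries of $M$ vanish on every finite tree. Likewise $M(\{t\})_X=(S(t),0)$ for a finite computation $t$ of $X$. These first entries sum to the total $S_X$, so the first entry of $M_X$ vanishes outside the finite computations of $X$.

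It follows from the table that each of the following sets is null:

- trees in which a child of the root belongs to the wrong procedure;
- trees $X(t_1,t_2)$ at a sequential rule, with $t_1$ infinite;
- trees $X{\uparrow}(t_1)$ with $t_1$ finite.

By Lem. 3.6, almost no tree has such a subtree. Also, $M_X$ vanishes on trees whose root belongs to another procedure. Hence $M_X$ is carried by the computations of $X$.

It remains to prove $o(M(\mathrm{Cyl}(p))_X)=B(p)$, by induction on $p$. The cases $\square$ and $\mathsf{return}$ are immediate. For measurement and parallel rules, the table gives $\mathcal E_i^*(o(v))$ and $o(v)\otimes o(v')$, respectively. For $t;p'$ it gives $S(t)^*(o(v'))$.

For $p;\square$, write $M(\mathrm{Cyl}(p))_Y=(S,D)$. The binary symbol contributes $S^*(o(e_Z))=S^*(I)$, and $X{\uparrow}$ contributes $D$. Their sum is $B(p)$ by the induction hypothesis.

Thus $A\mapsto\operatorname{tr}(\rho\,o(M(A)_X))$ is a probability measure satisfying the Born rule. ∎

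### A.3 Proof of Lem. 4.1

**Part 1.** The set $\mathcal D(K)$ is closed, and it is bounded because $\|z(l)\|\le\lambda(e)$. The relation $\preceq$ is closed, reflexive and transitive. It is antisymmetric because $C\cap-C=\{0\}$ and the monotone functions span $\mathbb R^K$.

A cluster point of an increasing sequence is its supremum, by closedness. So the cluster point is unique, and the sequence converges. The decreasing case is symmetric.

The real function $z\mapsto\sum_U\sum_{l\in U}\lambda(z(l))$, where $U$ ranges over upward closed sets, is strictly monotone. This excludes uncountable strictly monotone transfinite sequences.

**Part 2.** For the first claim, test against $g\circ h$. For the second,
$$\sum_l\bigl(g(h'(l))-g(h(l))\bigr)z(l)\in C .$$
This argument applies to a $C$-valued distribution on any finite set.

**Part 3.** The joint law $\zeta$ of $(x,x')$ is carried by pairs $l\le l'$, so Part 2 gives the inequality. If the marginals agree, choose a strictly monotone $g$. Then
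$$\sum_{l\le l'}\bigl(g(l')-g(l)\bigr)\lambda(\zeta(l,l'))=0,$$
so $\zeta$ vanishes off the diagonal. ∎

### A.4 Proof of Lem. 4.3

**Part 1.** The identity for laws follows from (1).

For monotonicity, let $z\preceq z'$ and let $g$ be monotone. In the formula for $\widehat\Delta_k$, replace $z$ by $z'$ in one argument at a time. After testing against $g$, each change is a sum of terms $P_a(c_1,\dots,c_r)$. In the changed argument $j$ we have
$$c_j=\sum_{l_j}g\bigl(\delta^k_a(l_1,\dots,l_r)\bigr)\bigl(z'(l_j)-z(l_j)\bigr),$$
with the other $l_i$ fixed. This vector lies in $C$, since its coefficient is monotone in $l_j$. Every other $c_i$ is a value of $z$ or $z'$. So each term lies in $C$.

**Parts 2 and 3.** Suppose that $h\colon L_j\to L_{j'}$ satisfies
$$h\circ\delta^j_a\le\delta^{j'}_a\circ(h\times\dots\times h)\qquad\text{for all }a.\tag{2}$$
By multilinearity, both $h_*\widehat\Delta_jz$ and $\widehat\Delta_{j'}h_*z$ are push-forwards of the distribution
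$$(a,l_1,\dots,l_r)\mapsto P_a(z(l_1),\dots,z(l_r)),$$
along the two sides of (2). Hence $h_*\widehat\Delta_jz\preceq\widehat\Delta_{j'}h_*z$, with equality if (2) is an equality.

For $h=\pi$, condition (2) is an equality, because no later coordinate depends on the dropped one.

Let $k$ be odd. Condition (2) holds for $\iota_k$ because $\emptyset$ is least. It holds for $m_k$ because, with $u=x_{k-1}\cup x_k$, both
$$f(x_{k-1},\dots,x_{k-1},x_k,x_{k+1},\dots)\quad\text{and}\quad f(x_k,\dots,x_k,x_{k+1},\dots)$$
lie below $f(u,\dots,u,x_{k+1},\dots)$. Applying these inequalities at a fixed point proves Part 3. The even case is dual. ∎

### A.5 Proof of Lem. 4.4

We use induction on $k$ and treat odd $k$. The even case follows by reversing the order on $L$, which also reverses $\preceq$.

**Construction on laws.** If $z\preceq\widehat\Delta_kz$, let
$$\mathrm{cl}(z)=\lim_n\widehat\Delta_k^{\,n}z .$$
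By Lem. 4.1 and the continuity of $\widehat\Delta_k$, this is the least element of $\mathrm{Fix}_k$ above $z$. The operation $\mathrm{cl}$ is monotone. If $\pi_*z\in\mathrm{Fix}_{k+1}$, then $\pi_*\mathrm{cl}(z)=\pi_*z$ by Lem. 4.3(2).

Define $H\colon\mathrm{Fix}_k\to\mathrm{Fix}_k$ as the identity for $k=1$, and otherwise by
$$H(z)=\mathrm{cl}\bigl((m_k)_*\Phi_{k-1}(z)\bigr).$$
This is well defined by Lem. 4.3(3), and it is monotone. For $k\ge2$, the inequality $\pi\le m_k$ gives
$$z=\pi_*\Phi_{k-1}(z)\preceq(m_k)_*\Phi_{k-1}(z)\preceq H(z).$$
So $z\preceq H(z)$, with equality exactly when the equation in Part 1 holds. Since $\pi\circ m_k=\pi\circ\pi$, we also have $\pi_*H(z)=\pi_*z$.

Given $p\in\mathrm{Fix}_{k+1}$, define
$$z_0=\mathrm{cl}((\iota_k)_*p),\qquad z_{\alpha+1}=H(z_\alpha),$$
and take suprema at countable limit ordinals. These suprema are limits of cofinal sequences. Hence every $z_\alpha$ lies in $\mathrm{Fix}_k$ and satisfies $\pi_*z_\alpha=p$.

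By Lem. 4.1(1), the sequence becomes constant at a countable ordinal $\beta$. Set $\Phi_k(p)=z_\beta$. By transfinite induction, every fixed point of $H$ above $(\iota_k)_*p$ lies above every $z_\alpha$. This proves Part 1.

If $p\preceq p'$, then $\Phi_k(p')$ is one of the candidates in Part 1 for $p$. Hence $\Phi_k$ is monotone.

**Comparison with labellings.** Let $x$ be measurable and stable, with law $p$. Then $p\in\mathrm{Fix}_{k+1}$. Put
$$y^*=s_k(x),\qquad \gamma(y)=f(y,\dots,y,x),$$
so that $\Delta_k(y,x)=(\gamma(y),x)$.

For $y\le\gamma(y)$, let $\mathrm{cl}(y)=\bigcup_n\gamma^n(y)$. An increasing sequence of labellings is eventually constant on any given tree and on its finitely many immediate subtrees. Hence $(\mathrm{cl}(y),x)$ is stable. If $y$ is measurable, then Lem. 4.3(1) and dominated convergence give
$$\mathrm{law}(\mathrm{cl}(y),x)=\mathrm{cl}(\mathrm{law}(y,x)).$$

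Define
$$y_0=\mathrm{cl}(\emptyset),\qquad y_{\alpha+1}=\mathrm{cl}\bigl(y_\alpha\cup s_{k-1}(y_\alpha,x)\bigr),$$
with unions at countable limit ordinals. We claim that $(y_\alpha,x)$ is measurable and stable, that its law is $z_\alpha$, and that $y_\alpha\le y^*$.

- The initial stage follows from the preceding paragraph and $\gamma(y^*)=y^*$.
- At a successor stage with $k=1$, stability gives $s_0(y_\alpha,x)=y_\alpha$, so nothing changes.
- At a successor stage with $k\ge2$, the triple $(s_{k-1}(y_\alpha,x),y_\alpha,x)$ is stable. By the induction hypothesis on $k$, it is measurable with law $\Phi_{k-1}(z_\alpha)$. Inequality (2) for $m_k$ shows that $\mathrm{cl}$ applies to the union of its first two coordinates. The resulting law is $H(z_\alpha)$. The bound by $y^*$ follows from monotonicity and $s_{k-1}(y^*,x)=y^*=\gamma(y^*)$.
- At a limit stage, use a cofinal sequence, local eventual constancy and dominated convergence.

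This proves the claim.

Now $y_\beta\le y_{\beta+1}$, and the corresponding laws are equal. By Lem. 4.1(3), these labellings agree outside a null set $N$. Let $G$ consist of the trees with no subtree in $N$. It is closed under subtrees, and its complement is null by Lem. 3.6.

On $G$ we have $s_{k-1}(y_\beta,x)\le y_\beta$. By Lem. 2.2(2), the restriction of $y^*$ to $G$ is the least fixed point of this operator over $G$. The Knaster–Tarski theorem therefore gives $y^*\le y_\beta$ on $G$.

Thus $y^*=y_\beta$ almost everywhere. So $y^*$ is measurable, and $\mathrm{law}(y^*,x)=z_\beta=\Phi_k(p)$. ∎

### A.6 Proof of Thm. 5.3

We may assume that the word automaton is complete and has priorities in $[1,d]$ on its transitions, with $d$ linear in its size.

**Finite computations.** Let $S_X[q,k,q']$ be the sum of $S(t)$ over the finite computations of $X$ whose trace takes the automaton from $q$ to $q'$ with largest priority $k$.

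Splitting computations at the root gives a monotone polynomial system of polynomial size. For example, let $X\to Y;Z$, and suppose that reading $X$ takes $q$ to $q_1$ with priority $k_0$. Then
$$S_X[q,k,q']=\sum_{q_2}\ \sum_{\max(k_0,k_1,k_2)=k}S_Z[q_2,k_2,q']\circ S_Y[q_1,k_1,q_2].$$
The other rules are treated in the same way. As in §A.2, these summaries form the least CP solution. They also determine $S_X$, by summing over $k$ and $q'$.

**Infinite computations.** An infinite sequential computation has exactly one infinite branch. Cut it into *steps*. A step consists of a node on that branch together with its finite left subtree, if it has one. It leads from a pair $(X,q)$ to a pair $(Y,q')$. Its priority is the largest priority read during the step.

Consider families $G=(G_{X,q})$ of Hermitian operators on the spaces $\mathrm{in}(X)$, ordered componentwise by positive semidefiniteness. Define $(T_kG)_{X,q}$ as the sum, over all steps of priority $k$ from $(X,q)$, of the following terms, where $(Y,q')$ is the target of the step:

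- $\mathcal E_i^*(G_{Y,q'})$ for a measurement step;
- $G_{Y,q'}$ for a step $X{\uparrow}$;
- $S(t)^*(G_{Y,q'})$ for a sequential step with finite left subtree $t$;
- $I\otimes G_{Y,q'}$ for a step $R\parallel Y$.

The sums over $t$ are expressed by the summaries, so $T_k$ has a description of polynomial size. It is a positive linear map.

The *effect* of a set $A$ of computations of $X$ is $o(M(A)_X)$. Suppose that $G$ lists the effects of given sets of infinite computations. By (1), $T_kG$ lists the effects of taking one step of priority $k$ and then continuing in the appropriate set.

Put $T_{\le k}=\sum_{j\le k}T_j$, $T=T_{\le d}$ and $D_{X,q}=I-S_X^*(I)$. The effect of diverging with all steps of priority at most $k$ is the decreasing limit
$$G^k=\lim_nT_{\le k}^{\,n}D .$$
By positivity and continuity, $G^k$ is the greatest fixed point of $T_{\le k}$ below $D$.

The effect of diverging with all but finitely many steps of priority at most $k$ is the increasing limit
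$$F^k=\lim_nT^nG^k .$$
It is the least fixed point of $T$ above $G^k$.

For the initial procedure $X$ and initial automaton state $q_0$, the required probability is therefore
$$\sum_{k\text{ even}}\operatorname{tr}\bigl(\rho\,(F^k-F^{k-1})_{X,q_0}\bigr).$$

**The sentence.** Quantify existentially over the summaries and over all $G^k$ and $F^k$. Assert their equations, their bounds, their extremality, and the desired comparison with $\vartheta$. Each extremality condition needs one universal block. Positive semidefiniteness needs at most one further block, since it is expressed by $\forall v\ v^\dagger Av\ge0$.

These conditions are conjoined, not nested. The sentence thus has polynomial size and a fixed number of quantifier alternations, and it can be decided in PSPACE [15]. ∎
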